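\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}

\begin{document}

\title[The Sigma invariants of $F$]{An elementary computation of the Sigma invariants of Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Thompson's group, Bieri-Neumann-Strebel-Renz invariants}

\begin{abstract}
Bieri, Geoghegan and Kochloukova determined the invariants $\Sigma^m(F)$ and
$\Sigma^m(F;R)$ of Thompson's group $F$, for all $m$ and all coefficient rings
$R$. We give a short proof of their theorem, working from the definition of
the invariants. The positive part comes from rescaling characters by
finite-index self-embeddings of $F$, and the negative part from a winding
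number in the Cayley complex.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The group $F$}
Thompson's group $F$ consists of the increasing piecewise linear
homeomorphisms of $[0,1]$ with dyadic breakpoints and slopes in $2^{\BZ}$. It
acts on the left. Write $F[\xi,\xi']$ for the subgroup of elements supported
in $[\xi,\xi']$. For an interval of the form $[k/2^n,(k+1)/2^n]$, affine
rescaling identifies this subgroup with $F$. In particular
$$A=F[0,\tfrac12]\quad\text{and}\quad B=F[\tfrac12,1]$$
are commuting copies of $F$.

Let $x_0\in F$ have slopes $\frac12$, $1$, $2$ on $[0,\frac12]$,
$[\frac12,\frac34]$, $[\frac34,1]$ respectively. Let $z$, $x_1$, $x_2$ be the
copies of $x_0$ in $A$, $B$, $F[\frac34,1]$ respectively. We use three
classical facts \cite{BrG}, \cite{CFP}: $F$ is generated by $x_0$ and $x_1$;
$F$ is the ascending HNN extension
\begin{equation}\label{hnn}
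F=\langle B,x_0\mid x_0^{-1}gx_0=\phi(g)\text{ for }g\in B\rangle
\end{equation}
of a monomorphism $\phi:B\to B$; and $F$ has type $F_\infty$. The last is what
makes all the Sigma invariants of $F$ defined.

\subsection{The Sigma invariants}
Let $G$ have type $F_\infty$. A {\it character} is a homomorphism
$\chi:G\to\BR$, and $S(G)$ is the sphere of rays $[\chi]$ of non-zero
characters. Throughout, $R$ is a commutative ring with $1\ne0$.

Let $X$ be the universal cover of a $K(G,1)$-complex with finite skeleta. A
{\it height function} for $\chi$ is a continuous map $h:X\to\BR$ with
$h(gp)=\chi(g)+h(p)$; one can always be built, an orbit of cells at a time.
Let $X_{\chi\ge r}$ be the largest subcomplex on which $h\ge r$. Then:
\begin{itemize}
\item $[\chi]\in\Sigma^m(G)$ if there is $d\le0$ such that every map
$S^k\to X_{\chi\ge0}$ with $k<m$ is null-homotopic in $X_{\chi\ge d}$;
\item $[\chi]\in\Sigma^m(G;R)$ if there is $d\le0$ such that every reduced
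$k$-cycle over $R$ in $X_{\chi\ge0}$ with $k<m$ bounds in $X_{\chi\ge d}$.
\end{itemize}
These conditions do not depend on the choice of $X$ and $h$. See \cite{BR},
\cite{Renz}, and \cite[Sec.~1]{WZ} for the language of height functions.

\subsection{Two facts about Sigma invariants}\label{facts}
First, both sequences of invariants start with $\Sigma^0=S(G)$ and decrease,
and $\Sigma^m(G)\subseteq\Sigma^m(G;R)$.

Secondly, let $\theta:G\to G$ be a monomorphism whose image has finite index.
Then
\begin{equation}\label{index}
[\chi]\in\Sigma^m(G)\iff[\chi\circ\theta]\in\Sigma^m(G).
\end{equation}
Indeed, the action of $G$ on $X$ through $\theta$ is again free and cocompact
on skeleta, and for that action $h$ is a height function for
$\chi\circ\theta$. So the two sides are the same statement about $(X,h)$.

\subsection{Sigma invariants of $F$}
Put $\chi_0(g)=\log_2g'(0)$ and $\chi_1(g)=\log_2g'(1)$. The pair
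$(\chi_0,\chi_1)$ takes the value $(-1,1)$ on $x_0$, the value $(-1,0)$ on
$z$, and the value $(0,1)$ on $x_1$ and $x_2$. Hence each character of $F$ is
uniquely of the form $a\chi_0+b\chi_1$. The points $[\chi_0]$ and $[\chi_1]$
cut the circle $S(F)$ into the ``shorter'' interval, where $a,b>0$, and the
``longer'' interval, where $a<0$ or $b<0$. Conjugation by $\xi\mapsto1-\xi$ is
an automorphism $\nu$ of $F$ which interchanges $\chi_0$ and $\chi_1$.

Our purpose is to reprove the main theorem of Bieri, Geoghegan and Kochloukova
\cite{BGK}:

\medskip
{\bf Theorem A.} {\it For every $R$,
$$\Sigma^1(F)=\Sigma^1(F;R)=S(F)\setminus\{[\chi_0],[\chi_1]\},$$
and for every $m\ge2$,}
$$\Sigma^m(F)=\Sigma^m(F;R)=\{[a\chi_0+b\chi_1]\mid a<0\text{ or }b<0\}.$$

The method also shortens the proof of their application:

\medskip
{\bf Theorem B.} {\it For each $m\ge1$, some subgroup of $F$ has type
$F_{m-1}$ but not type $FP_m(\BZ)$.}

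\medskip
The case $m=1$ of Theorem A is due to Bieri, Neumann and Strebel
\cite[Thm.~8.1]{BNS}. The proof in \cite{BGK} quotes that result, and obtains
the longer interval from Meinert's theorems on HNN extensions \cite{M1},
\cite{M2}. For the shorter interval it combines the absence of non-abelian
free subgroups in $F$ \cite{BrS}, the Bieri-Strebel splitting theorem
\cite{BS}, the Bieri-Renz theorem on kernels, and the openness of $\Sigma^2$.
Witzel and Zaremsky \cite{WZ} recomputed the homotopical invariants by Morse
theory on the Stein-Farley cube complex, which involves an analysis of
ascending links. The first approach is extended to relatives of $F$ in
\cite{SZ} and \cite{MNS}, and the second in \cite{Z}.

Our proof of Theorem A uses none of these results. It rests on two
observations.
\begin{enumerate}
\item By (\ref{index}) and a suitable self-embedding of $F$, the coefficient
$a$ may be multiplied by any positive integer. So for the longer interval it
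is enough to treat characters very near $[-\chi_0]$, and for those one can
follow the flow of a mapping torus.
\item Asking whether $g^{-1}$ is affine on $[0,\epsilon]$, and whether it is
affine on $[1-\epsilon,1]$, assigns to each $g\in F$ a corner of a square.
When $a,b>0$ this gives a winding number for loops in a half-space.
\end{enumerate}

Several ingredients are known. That the finite-index subgroups in Lemma
\ref{rescale} are isomorphic to $F$ was shown by Bleak and Wassink \cite{BW}
and by Burillo, Cleary and R\"over \cite{BCR}. Pushing a disk upwards, as in
Proposition \ref{flow}, is the mechanism behind the openness theorem of
\cite{BR} and \cite{Renz}; the case $b=0$ of that proposition, and the use of
(\ref{hnn}) and $\nu$, are in \cite{BGK}. Proposition \ref{connected} is an
instance of the commuting generators criterion \cite{MV},
\cite[Lemma~1.9]{KMM}. The two ends of $[0,1]$ are also played against each
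other in \cite{WZ}, by a nerve argument in the cube complex. What appears to
be new is the reduction (1) and the explicit cocycle which expresses (2).

Section \ref{proofA} contains the proof of Theorem A, and Section
\ref{proofB} that of Theorem B.

\section{Proof of Theorem A}\label{proofA}

\subsection{$\Sigma^1$}
Consider the elements
$$s_1=x_1x_0^{-1},\qquad s_2=x_2,\qquad s_3=z^{-1},\qquad s_4=x_1.$$
They generate $F$. They are supported in $[0,\frac34]$, $[\frac34,1]$,
$[0,\frac12]$, $[\frac12,1]$ respectively, so $s_i$ commutes with $s_{i+1}$.

Let $\Gamma$ be the universal cover of a $K(F,1)$-complex with finite skeleta,
chosen so that its $2$-skeleton is the Cayley complex of a finite
presentation. We may assume that the generators include the $s_i$ and
generating sets of $A$ and $B$, since adding a generator together with a
relation defining it does not change the homotopy type. Edges run from $g$ to
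$gs$, where $s$ is a generator. On $\Gamma$ we use height functions which
equal $\chi$ on vertices and are affine on edges.

\begin{prop}\label{connected}
If $\chi=a\chi_0+b\chi_1$ with $a,b>0$, then $[\chi]\in\Sigma^1(F)$.
\end{prop}

\begin{proof}
Each $\chi(s_i)$ is $a$ or $b$, hence positive. So for $g\in F$ the ray
$g,gs_i,gs_i^2,\dots$ eventually stays in one component $c_i(g)$ of
$\Gamma_{\chi\ge0}$. Ascending paths join both $gs_i^n$ and $gs_{i+1}^n$ to
$gs_i^ns_{i+1}^n$, so $c(g)=c_i(g)$ is independent of $i$. Since
$c_i(gs_i)=c_i(g)$ and the $s_i$ generate $F$, the function $c$ is constant.
Every vertex $g$ of $\Gamma_{\chi\ge0}$ lies in $c(g)$, so
$\Gamma_{\chi\ge0}$ is connected.
\end{proof}

All our negative statements come from the next lemma.

\begin{lemma}\label{ends}
Given $d\le0$, there are functions $u_0,u_1:F\to\{0,1\}$, and elements
$f_0\in A$, $f_1\in B$ on which all characters vanish, such that for $i=0,1$:
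\begin{enumerate}
\item[(a)] if $g,g'$ are vertices of the same edge or $2$-cell of $\Gamma$ and
$\chi_i(g)\ge d$, then $u_i(g)=u_i(g')$;
\item[(b)] $u_i(1)=0$ and $u_i(f_i)=1$;
\item[(c)] $u_i(g_0g_1)=u_i(g_i)$ whenever $g_0\in A$ and $g_1\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only finitely many elements $w=(g')^{-1}g$ arise from vertices $g,g'$ of a
common edge or $2$-cell. Choose $0<\rho\le\frac12$ and $c\ge0$ so that every
such $w$ is affine on $[0,\rho]$ and on $[1-\rho,1]$, and has
$|\chi_i(w)|\le c$. Put $\epsilon=2^{d-c}\rho$, and define
\begin{align*}
u_0(g)=0&\iff g^{-1}\text{ is affine on }[0,\epsilon],\\
u_1(g)=0&\iff g^{-1}\text{ is affine on }[1-\epsilon,1].
\end{align*}

We check (a) for $i=0$; the other case is its mirror image. Both $\chi_0(g)$
and $\chi_0(g')$ are at least $d-c$. If $g^{-1}$ is affine on $[0,\epsilon]$,
then its slope there is at most $2^{c-d}$, so it maps $[0,\epsilon]$ into
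$[0,\rho]$. Hence $(g')^{-1}=wg^{-1}$ is affine on $[0,\epsilon]$. The
converse follows on exchanging $g$ and $g'$.

For (b), take non-trivial $f_0$ and $f_1$ supported in closed subintervals of
$(0,\epsilon)$ and $(1-\epsilon,1)$ respectively. For (c), note that
$(g_0g_1)^{-1}$ agrees with $g_0^{-1}$ on $[0,\frac12]$ and with $g_1^{-1}$ on
$[\frac12,1]$.
\end{proof}

\begin{cor}\label{special}
Neither $[\chi_0]$ nor $[\chi_1]$ lies in $\Sigma^1(F;R)$.
\end{cor}

\begin{proof}
Given $d\le 0$, the vertices $1$ and $f_i$ of $\Gamma_{\chi_i\ge0}$ lie in
different components of $\Gamma_{\chi_i\ge d}$, by (a) and (b).
\end{proof}

\subsection{The ``longer'' interval}
We first treat a small neighborhood of $[-\chi_0]$, and then stretch it.

\begin{prop}\label{flow}
For each $m\ge1$ there is $C\ge0$ such that
$[a\chi_0+b\chi_1]\in\Sigma^m(F)$ whenever $-a>C|b|$.
\end{prop}

\begin{proof}
Let $K$ be a $K(B,1)$-complex with finite skeleta and base vertex $v$, and let
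$\sigma:K\to K$ be a pointed cellular map inducing $\phi$. By (\ref{hnn}), the
mapping torus
$$T=K\times[0,\infty)\,\big/\,(q,r+1)\sim(\sigma q,r)$$
is a $K(F,1)$-complex with finite skeleta (see \cite[Thm.~1B.11]{H}), in which
the loop $v\times[0,1]$ represents $x_0$. The semiflow
$(q,r)\mapsto(q,r+\tau)$, $\tau\ge0$, lifts to an $F$-equivariant semiflow
$\Phi_\tau$ on the universal cover $X$. Since $\sigma$ is cellular, the
skeleta satisfy $\Phi_1(X^{(m)})\subseteq X^{(m)}$ and
$\Phi_\tau(X^{(m-1)})\subseteq X^{(m)}$ for all $\tau$.

The map $T\to\BR/\BZ$, $(q,r)\mapsto-r$, induces $\chi_0$. It therefore lifts
to a height function $h_0$ for $\chi_0$ with $h_0(\Phi_\tau p)=h_0(p)-\tau$.
Let $h_1$ be any height function for $\chi_1$. By cocompactness there is $C$
such that $|h_1(\Phi_\tau p)-h_1(p)|\le C$ for $p\in X^{(m)}$ and
$0\le\tau\le1$. Iterating gives the bound $C(\tau+1)$ for all $\tau\ge0$. So
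the height function $h=ah_0+bh_1$ for $\chi=a\chi_0+b\chi_1$ satisfies
\begin{equation}\label{rise}
h(\Phi_\tau p)\ \ge\ h(p)+(-a-C|b|)\tau-C|b|
\qquad(p\in X^{(m)},\ \tau\ge0).
\end{equation}

Suppose $-a>C|b|$. Let $f:S^k\to X_{\chi\ge0}$ be a map with $k<m$, which we
may take to be cellular. As $X$ is contractible, $f$ bounds a singular disk
$D$ in $X^{(m)}$. By (\ref{rise}), $h\ge0$ on $\Phi_N(D)$ for some large
integer $N$. The homotopy $\Phi_\tau\circ f$, $0\le\tau\le N$, followed by the
disk $\Phi_N(D)$, contracts $f$ within
$\{p\in X^{(m)}\mid h(p)\ge-C|b|\}$, again by (\ref{rise}). This set does not
depend on $f$, and it lies in some $X_{\chi\ge d}$ because $X^{(m)}$ has
finitely many orbits of cells.
\end{proof}

\begin{lemma}\label{rescale}
For each $n\ge1$ there is a monomorphism $\theta:F\to F$, with image of index
$n$, such that $\chi_0\circ\theta=n\chi_0$ and $\chi_1\circ\theta=\chi_1$.
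\end{lemma}

\begin{proof}
Put $t=z^{n-1}x_0$. Since $z$ centralizes $B$, (\ref{hnn}) gives an
endomorphism $\theta$ which fixes $B$ pointwise and sends $x_0$ to $t$. The
two formulas hold on $B$ and on $x_0$, hence on $F$. For each $k\ge0$,
$\theta$ maps
$$x_0^kBx_0^{-k}=F[x_0^k(\tfrac12),1]\quad\text{isomorphically onto}\quad
t^kBt^{-k}=F[t^k(\tfrac12),1].$$
On $[0,\frac12]$ we have $t(\xi)\le x_0(\xi)=\xi/2$, so both sequences of
subgroups increase with union $\ker\chi_0$. Thus $\theta$ restricts to an
automorphism of $\ker\chi_0$, and it induces multiplication by $n$ on
$F/\ker\chi_0\cong\BZ$.
\end{proof}

\begin{cor}\label{long}
If $a<0$ or $b<0$, then $[a\chi_0+b\chi_1]\in\Sigma^m(F)$ for all $m$.
\end{cor}

\begin{proof}
Using $\nu$, we may assume $a<0$. Given $m$, choose $n$ with $-na>C|b|$. The
character $(a\chi_0+b\chi_1)\circ\theta=na\chi_0+b\chi_1$ represents a point
of $\Sigma^m(F)$ by Proposition \ref{flow}. Now apply (\ref{index}).
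\end{proof}

\subsection{The ``shorter'' interval}
We exhibit a rectangular loop along which $(u_0,u_1)$ winds once around the
unit square.

\begin{prop}\label{short}
If $\chi=a\chi_0+b\chi_1$ with $a,b>0$, then $[\chi]\notin\Sigma^2(F;R)$.
\end{prop}

\begin{proof}
Normalize so that $a+b=1$. Let $d\le0$, and take $u_i$, $f_i$ from Lemma
\ref{ends}. We find a loop in $\Gamma_{\chi\ge0}$ which does not bound over
$R$ in $\Gamma_{\chi\ge d}$.

Define a $1$-cochain $\omega$ with values in $R$ by assigning to the edge from
$g$ to $g'=gs$ the value
\begin{equation}\label{omega}
u_0(g)\bigl(u_1(g')-u_1(g)\bigr).
\end{equation}
The same formula then gives the value of $\omega$ on any edge path from $g$ to
$g'$ along which $u_0$ is constant or $u_1$ is constant. A vertex with
$\chi\ge d$ has $\chi_0\ge d$ or $\chi_1\ge d$. So, by (a), each $2$-cell of
$\Gamma_{\chi\ge d}$ has $u_0$ or $u_1$ constant on its boundary. Hence
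$\omega$ is a cocycle on $\Gamma_{\chi\ge d}$.

Choose an edge path from $1$ to $f_0$ with vertices in $A$, and one from $1$
to $f_1$ with vertices in $B$. Choose $M\ge0$ with $\chi\ge-M$ on both, and an
integer $N$ with $Na,Nb\ge M$. Prolong each end of the first path by $N$
ascending $s_3$-edges, and each end of the second by $N$ ascending
$s_4$-edges. This gives paths
$$\alpha\text{ in }A\text{ from }\alpha_0=s_3^N\text{ to }\alpha_1=f_0s_3^N,
\qquad
\beta\text{ in }B\text{ from }\beta_0=s_4^N\text{ to }\beta_1=f_1s_4^N.$$
The edges added to $\alpha$ have $\chi_0\ge0$ and those added to $\beta$ have
$\chi_1\ge0$, so (a) and (b) give $u_0(\alpha_j)=u_1(\beta_j)=j$ for $j=0,1$.

Since $A$ and $B$ commute, translates of these paths form a loop
$$\lambda=(\beta_0\alpha)\cdot(\alpha_1\beta)\cdot
\overline{(\beta_1\alpha)}\cdot\overline{(\alpha_0\beta)},$$
where the bar denotes reversal. Each side is a path with $\chi\ge-M$
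translated by an element with $\chi\ge M$, so $\lambda$ lies in
$\Gamma_{\chi\ge0}$. By (c), $u_1$ is constant on $\beta_j\alpha$, while on
$\alpha_j\beta$ we have $u_0=j$ and $u_1$ goes from $0$ to $1$. Formula
(\ref{omega}) now gives $\omega(\lambda)=0+1-0-0=1$. So $\lambda$ does not
bound in $\Gamma_{\chi\ge d}$.
\end{proof}

In view of the inclusions recalled in Subsection \ref{facts}, Corollary
\ref{long} settles the longer interval, Propositions \ref{connected} and
\ref{short} settle the shorter one, and Corollary \ref{special} settles their
two end points. This proves Theorem A. \hfill$\square$

\section{Finiteness properties of subgroups of $F$}\label{proofB}

In \cite{BGK}, Theorem B is deduced from Theorem A with the help of the
product formula of \cite{BiG}. That formula can be avoided by replacing our
rectangle with a cube. For this application only, we quote two general
results.

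\begin{theorem}[\cite{BR}, \cite{Renz}]\label{kernel}
Let $G$ have type $F_\infty$ and let $\psi:G\to\BZ$ be onto. Then $\ker\psi$
has type $F_k$ (resp. $FP_k(\BZ)$) exactly when both $[\psi]$ and $[-\psi]$
lie in $\Sigma^k(G)$ (resp. $\Sigma^k(G;\BZ)$).
\end{theorem}

\begin{theorem}[a case of Meinert's inequality; see {\cite[Sec.~9]{G}}]
\label{product}
Let $G$ be a direct product of $m$ groups of type $F_\infty$. A character
which is non-zero on every factor represents a point of $\Sigma^{m-1}(G)$.
\end{theorem}

\begin{proof}[Proof of Theorem B]
Using $m$ disjoint dyadic intervals, embed the direct power $F^m$ in $F$. Let
$\psi(g_1,\dots,g_m)=\sum_j\chi_0(g_j)$. By Theorems \ref{product} and
\ref{kernel}, $\ker\psi$ has type $F_{m-1}$, and it remains to show that
$[\psi]\notin\Sigma^m(F^m;\BZ)$.

Give $Y=\Gamma\times\dots\times\Gamma$ the sum of the height functions for
$\chi_0$. Let $d\le0$, regard $u_0$ from Lemma \ref{ends} as an integral
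$0$-cochain, and consider the $(m-1)$-cochain
$\omega=u_0\times\delta u_0\times\dots\times\delta u_0$ on $Y$. By (a),
$\delta u_0$ is supported on edges where $\chi_0<d$. So
$\delta\omega=\pm(\delta u_0)^{\times m}$ is supported on cubes where
$\psi<md\le d$, and $\omega$ is a cocycle on $Y_{\psi\ge d}$.

Construct $\alpha$ as above, now with $\chi_0\ge-M$ along it and with its ends
at height $N\ge(m-1)M$. The boundary of the chain $\alpha^{\times m}$ is then
a reduced $(m-1)$-cycle in $Y_{\psi\ge0}$. On it $\omega$ takes the value
$\pm(\delta u_0(\alpha))^m=\pm1$, so it does not bound in $Y_{\psi\ge d}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BiG} R. Bieri and R. Geoghegan, \emph{Sigma invariants of direct
products of groups}, Groups Geom. Dyn. \textbf{4} (2010), 251--261.

\bibitem{BGK} R. Bieri, R. Geoghegan and D. H. Kochloukova, \emph{The Sigma
invariants of Thompson's group $F$}, Groups Geom. Dyn. \textbf{4} (2010),
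263--273.

\bibitem{BNS} R. Bieri, W. D. Neumann and R. Strebel, \emph{A geometric
invariant of discrete groups}, Invent. Math. \textbf{90} (1987), 451--477.

\bibitem{BR} R. Bieri and B. Renz, \emph{Valuations on free resolutions and
higher geometric invariants of groups}, Comment. Math. Helv. \textbf{63}
(1988), 464--497.

\bibitem{BS} R. Bieri and R. Strebel, \emph{Almost finitely presented soluble
groups}, Comment. Math. Helv. \textbf{53} (1978), 258--278.

\bibitem{BW} C. Bleak and B. Wassink, \emph{Finite index subgroups of
R. Thompson's group $F$}, arXiv:0711.1014.

\bibitem{BrS} M. G. Brin and C. C. Squier, \emph{Groups of piecewise linear
homeomorphisms of the real line}, Invent. Math. \textbf{79} (1985), 485--498.

\bibitem{BrG} K. S. Brown and R. Geoghegan, \emph{An infinite-dimensional
torsion-free $FP_\infty$ group}, Invent. Math. \textbf{77} (1984), 367--381.

\bibitem{BCR} J. Burillo, S. Cleary and C. E. R\"over, \emph{Commensurations
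and subgroups of finite index of Thompson's group $F$}, Geom. Topol.
\textbf{12} (2008), 1701--1709.

\bibitem{CFP} J. W. Cannon, W. J. Floyd and W. R. Parry, \emph{Introductory
notes on Richard Thompson's groups}, Enseign. Math. \textbf{42} (1996),
215--256.

\bibitem{G} R. Gehrke, \emph{The higher geometric invariants for groups with
sufficient commutativity}, Comm. Algebra \textbf{26} (1998), 1097--1115.

\bibitem{H} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press,
2002.

\bibitem{KMM} N. Koban, J. McCammond and J. Meier, \emph{The BNS-invariant for
the pure braid groups}, arXiv:1306.4046.

\bibitem{MV} J. Meier and L. VanWyk, \emph{The Bieri-Neumann-Strebel
invariants for graph groups}, Proc. London Math. Soc. \textbf{71} (1995),
263--280.

\bibitem{M1} H. Meinert, \emph{The homological invariants for metabelian
groups of finite Pr\"ufer rank: a proof of the $\Sigma^m$-conjecture}, Proc.
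London Math. Soc. \textbf{72} (1996), 385--424.

\bibitem{M2} H. Meinert, \emph{Actions on $2$-complexes and the homotopical
invariant $\Sigma^2$ of a group}, J. Pure Appl. Algebra \textbf{119} (1997),
297--317.

\bibitem{MNS} L. Molyneux, B. Nucinkis and Y. Santos Rego, \emph{The Sigma
invariants for the golden mean Thompson group}, New York J. Math. \textbf{30}
(2024); arXiv:2309.12213.

\bibitem{Renz} B. Renz, \emph{Geometrische Invarianten und
Endlichkeitseigenschaften von Gruppen}, Dissertation, Frankfurt am Main, 1988.

\bibitem{SZ} R. Spahn and M. C. B. Zaremsky, \emph{The BNSR-invariants of the
Stein group $F_{2,3}$}, arXiv:2012.05000.

\bibitem{WZ} S. Witzel and M. C. B. Zaremsky, \emph{The $\Sigma$-invariants of
Thompson's group $F$ via Morse theory}, in: Topological Methods in Group
Theory, Cambridge University Press, 2018; arXiv:1501.06682.

\bibitem{Z} M. C. B. Zaremsky, \emph{On the $\Sigma$-invariants of generalized
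Thompson groups and Houghton groups}, arXiv:1502.02620.

\end{thebibliography}

\end{document}
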